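\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\T{\mathbb T}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\EE{\mathcal E}
\def\FF{\mathcal F}
\def\JJ{\mathcal J}
\def\NN{\mathcal N}
\def\vep{\varepsilon}
\def\Var{\operatorname{Var}}

\begin{document}

\title[Geometric progressions with prescribed statistics]
{A dimension formula for geometric progressions with prescribed statistics modulo one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha>1$ be any transcendental number and let $\nu$ be a probability measure on the
circle with relative entropy $D(\nu)$. We prove that the numbers $\xi$ for which
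$\xi\alpha^n$ modulo one has the statistics of independent samples from $\nu$ form a set of
Hausdorff dimension $\max(0,1-D(\nu)/\log\alpha)$. No Diophantine condition on $\alpha$ is
needed. The same formula holds locally when $\xi$ is fixed and $\alpha$ is the variable.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/\Z$ and let $\nu$ be a Borel probability measure on $\T$. We say that a real
sequence $(x_n)_{n\ge1}$ is {\em $\nu$-normal} if
$$
\lim_{N\to\infty}\frac1N\sum_{n=1}^Nf(x_n,\dots,x_{n+k-1})=\int f\,d\nu^{\otimes k}\,,
\qquad\forall k\ge1,\ \forall f\in C^0(\T^k)\,.
$$
In particular, such a sequence has the limit distribution $\nu$ modulo one. For Lebesgue
measure this notion is known as complete uniform distribution. It follows from Weyl's metric
theorem \cite{weyl} that, for transcendental $\alpha>1$, the progression $\xi\alpha^n$ is
completely uniformly distributed for almost every $\xi$. Franklin \cite{franklin}, extending
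Koksma \cite{koksma}, proved the same for the powers $\alpha^n$ of almost every $\alpha>1$.
This leaves the problem of describing the exceptions: which other measures $\nu$ occur, and
on how large a set?

For an integer $\alpha$ the progression is an orbit of the map $x\mapsto\alpha x$ on $\T$.
Its statistics are then described by invariant measures, and the corresponding dimensions are
given by entropy divided by $\log\alpha$ (see Eggleston \cite{eggleston} and Colebrook
\cite{colebrook}). For transcendental $\alpha$ no finite number of terms determines the next
one modulo one, and much less is known. The exceptional $\xi$ form a set of full dimension;
by Pollington \cite{pollington} and de Mathan \cite{demathan} this is even true for those
$\xi$ whose progression is not dense. Tijdeman \cite{tijdeman} showed that, for $\alpha>2$,
all terms can be kept in an interval of length $1/(\alpha-1)$. For the powers $\alpha^n$,
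Bugeaud, Liao, and Rams \cite{blr} computed dimensions in a shrinking target problem. The
influence of arithmetic on the atypical behaviour of lacunary sequences is studied, in terms
of large deviations, in \cite{agkpr}. We refer to \cite{bugeaud} for more on the history.

Our main result solves the problem for every transcendental ratio. Set
$$
D(\nu)=\int_\T\rho\log\rho\,dx
$$
if $\nu$ has a density $\rho$, and $D(\nu)=\infty$ otherwise. As far as we know, the dimension
below had not been determined for any transcendental $\alpha$ and any $\nu$ with
$0<D(\nu)<\log\alpha$.

\begin{theorem}
\label{t.ratio}
Let $\alpha>1$ be transcendental and let $\nu$ be a probability measure on $\T$. For every
open interval $\Omega\neq\emptyset$,
$$
\dim_H\{\xi\in\Omega\mid(\xi\alpha^n)\text{ is $\nu$-normal}\}
=\max\Big(0,1-\frac{D(\nu)}{\log\alpha}\Big)\,.
$$
The set on the left is uncountable whenever $D(\nu)\le\log\alpha$.
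\end{theorem}

We obtain the corresponding statement when the ratio is the variable.

\begin{theorem}
\label{t.powers}
For every probability measure $\nu$ on $\T$, every $\xi>0$, and every $b>1$,
$$
\dim_H\{\alpha\in(1,b)\mid(\xi\alpha^n)\text{ is $\nu$-normal}\}
=\max\Big(0,1-\frac{D(\nu)}{\log b}\Big)\,.
$$
\end{theorem}

Taking for $\nu$ the uniform measure on an interval gives a statistical counterpart of
Mahler's question on $Z$-numbers \cite{mahler}.

\begin{corollary}
\label{c.interval}
Let $\alpha>1$ be transcendental and let $A\subset\T$ be an interval of length
$|A|\ge1/\alpha$. The numbers $\xi$ such that $\xi\alpha^n\in A$ modulo one for a set of
integers $n$ of density one form a dense set of dimension at least $1+\log|A|/\log\alpha$.
\end{corollary}

For instance, the numbers $\xi$ for which $(\xi e^n)$ is normal for the uniform measure on
$[0,1/2]$ have dimension exactly $1-\log2$.

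\begin{remark}
Theorem~\ref{t.ratio} fails for every algebraic $\alpha>1$. If $\alpha$ has degree $k$, then
the blocks of $k+1$ consecutive terms lie in a proper closed subgroup of $\T^{k+1}$. Hence
$(\xi\alpha^n)$ is never $\nu$-normal when $\nu$ has a density.
\end{remark}

Let us describe the proof. Changing $\xi$ moves a block of $N$ consecutive terms in the
direction $v=(1,\alpha,\dots,\alpha^{N-1})$. For transcendental $\alpha$ the line $\R v$ is
dense in $\T^N$, but it may fill the torus arbitrarily slowly as $N$ grows. An argument which
loses a fixed amount at each scale is therefore of no use. Our main estimate,
Proposition~\ref{p.main}, is linear in the Fisher information at each scale and has no such
loss. We apply it twice. The first application concerns independent random variables. It gives
the upper bound for the dimension, and it shows that a {\em random} block can be steered to a
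$\nu$-typical one by a translation along $v$. The blocks met in an inductive construction of
$\xi$ are not random, since they depend on all earlier choices. The second application deals
with this dependence: we steer on blocks of many different lengths, placed at random, and show
that for most lengths these blocks are nearly uniform in the sense of entropy.

Summing entropy contributions over scales is central to the work of Hochman \cite{hochman} on
self-similar measures, and Gaussian smoothing combined with local variances is used there by
Kittle \cite{kittle}. In that subject Diophantine conditions were removed by Varj\'u
\cite{varju} for transcendental Bernoulli convolutions, and in general in the preprint
\cite{openai}. We need none of these theorems. Our use of concentration of measure is the
blowing-up argument of information theory (see \cite{marton}), and the telescoping over block
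lengths resembles the entropy decrement argument of Tao \cite{tao}. To treat a variable ratio
we compare the sequence locally with the one at a frozen parameter, as is done for interval
maps by Schnellmann \cite{schnellmann}.

Some related questions are not settled here. If only the limit distribution of the single terms
is prescribed, then Theorem~\ref{t.ratio} gives a lower bound for the dimension, and we do not
prove a matching upper bound. Also, our method does not remove the exceptional integers $n$ in
Corollary~\ref{c.interval}.

In Section~\ref{s.statement} we state a general theorem, from which we deduce
Theorems~\ref{t.ratio} and \ref{t.powers} in Section~\ref{s.examples}. Section~\ref{s.prel}
collects notation and facts about entropy. The main estimate and its first application are in
Section~\ref{s.main}, and the second application is in Section~\ref{s.steer}. The proof is
completed in Section~\ref{s.proof}.

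\section{Main statement}
\label{s.statement}

Let $\Omega\subset\R$ be a non-empty open interval and let $x_n:\Omega\to\R$, $n\ge1$, be $C^1$
functions with $x_n'>0$. Let $\alpha:\Omega\to(1,\infty)$ be bounded and continuous. Our first
condition identifies $\alpha$ as the local ratio of the sequence.

\begin{itemize}
\item[(I)]
$x_{n+1}'/x_n'\to\alpha$ locally uniformly on $\Omega$.
\end{itemize}

It follows that $n^{-1}\log x_n'\to\log\alpha$ locally uniformly. The second condition says
that $x_n$ is almost affine at its natural scale.

\begin{itemize}
\item[(II)]
$x_n'\big(a+u/x_n'(a)\big)/x_n'(a)\to1$ locally uniformly in $(a,u)\in\Omega\times\R$.
\end{itemize}

The last condition is the only arithmetic one.

\begin{itemize}
\item[(III)]
$\alpha(a)$ is transcendental for all but countably many $a\in\Omega$.
\end{itemize}

\begin{theorem}
\label{t.main}
Assume that conditions (I)--(III) hold. Let $\nu$ be a probability measure on $\T$ and let
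$\NN$ be the set of $a\in\Omega$ for which $(x_n(a))$ is $\nu$-normal. Then
$$
\dim_H\NN=\max\Big(0,1-\frac{D(\nu)}{\sup_\Omega\log\alpha}\Big)\,.
$$
If $D(\nu)\le\log\alpha$ on $\Omega$, then $\NN$ is uncountable.
\end{theorem}

Conditions (I) and (II) are used through the following comparison with a fixed ratio. Write
$X_{t,N}(a)=(x_t(a),\dots,x_{t+N-1}(a))$.

\begin{lemma}
\label{l.freeze}
Fix $a_0\in\Omega$ and $N\ge1$. Set $\alpha_0=\alpha(a_0)$ and
$v=(1,\alpha_0,\dots,\alpha_0^{N-1})$. For $a'=a+u/x_t'(a)$ we have, as $a\to a_0$ and
$t\to\infty$,
$$
X_{t,N}(a')=X_{t,N}(a)+uv+o(1)\qquad\text{and}\qquad
\frac{x_{t+N}'(a')}{x_t'(a)}\to\alpha_0^N\,,
$$
uniformly for bounded $u$.
\end{lemma}

\begin{proof}
Since $a'\to a_0$, conditions (I) and (II) give $x_{t+j}'(a')/x_t'(a)\to\alpha_0^j$ for each
$j\ge0$. The case $j=N$ is the second assertion. Integrating the cases $j<N$ with respect to
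$u$ gives the first.
\end{proof}

\section{Lacunary sequences and powers}
\label{s.examples}

\subsection{Lacunary sequences}
Let $q_n>0$ be such that $q_{n+1}/q_n$ converges to a transcendental number $\alpha>1$, and let
$\theta_n$ be arbitrary real numbers. The functions $x_n(a)=aq_n+\theta_n$ satisfy (I)--(III)
with the constant function $\alpha$. Theorem~\ref{t.ratio} is the case $q_n=\alpha^n$ and
$\theta_n=0$. Its formula holds equally for integer sequences such as
$q_n=\lfloor\pi^n\rfloor$, and it does not depend on the shifts $\theta_n$.

\subsection{Powers}
Let $x_n(a)=\xi a^n$ on $\Omega=(1,b)$. Then $x_{n+1}'(a)/x_n'(a)=(1+1/n)a$, so that (I) and
(III) hold with $\alpha(a)=a$. The quotient in (II) equals $(1+u/(\xi na^n))^{n-1}$, which
tends to $1$ locally uniformly. This gives Theorem~\ref{t.powers}.

\section{Preliminaries on entropy and digits}
\label{s.prel}

Until Section~\ref{s.proof}, $\alpha>1$ is a fixed transcendental number and
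$\chi=\log\alpha$. On $\T^N$ we use Lebesgue measure and the $\ell^1$ distance $|\cdot|_1$. We
write $v=(1,\alpha,\dots,\alpha^{N-1})$, where $N$ is the dimension of the torus under
consideration. Thus $|v|_1\le\alpha^N/(\alpha-1)$.

\subsection{Entropy}
For a random variable $X\in\T^N$ with density $p$, let $D(X)=D(p)=\int p\log p\ge0$. We write
$D(X\mid S)$ for the mean of this quantity over the conditional laws of $X$ given $S$. Shannon
entropy and mutual information are denoted by $H$ and $I$. Recall that
$I(X;S)=D(X\mid S)-D(X)$, and that $D(X+Z\mid S)\le D(Z)$ if $Z$ is independent of $(X,S)$.
The squared Hellinger distance $\|\sqrt p-\sqrt{p'}\|_2^2$ is jointly convex and at most
$\int p\log(p/p')$.

If changing one coordinate changes $f:\T^N\to\R$ by at most $b$, then McDiarmid's inequality
\cite{mcdiarmid} states that
\begin{equation}
\label{eq.mcd}
\int e^{t(f-\int f)}\le e^{t^2b^2N/8}\,,\qquad\forall t\in\R\,.
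\end{equation}

We call a density {\em regular} if it is positive and $C^\infty$. The letter $G$ always
denotes a standard real Gaussian variable independent of everything else. If $X$ has a regular
density $p$, let $p_r$ be the density of $X+rGv$. With $\partial=v\cdot\nabla$, set
$$
\JJ(p,r)=r^2\int\frac{(\partial p_r)^2}{p_r}=4r^2\|\partial\sqrt{p_r}\|_2^2\,.
$$

\begin{lemma}
\label{l.fisher}
Let $p$ be a regular density.
\begin{itemize}
\item[(i)]
$\JJ(p,r)$ is convex in $p$, lies in $[0,1]$, and for $0\le r\le r'$,
$$
D(p_r)-D(p_{r'})=\int_r^{r'}\JJ(p,u)\frac{du}u\,.
$$
\item[(ii)]
For $r>0$,
$$
\int_r^\infty\|\partial^2\sqrt{p_u}\|_2^2\,u\,du
\le\frac1{3r^2}\int_{r/2}^r\JJ(p,u)\frac{du}u\,.
$$
\item[(iii)]
$D(p_r)\to0$ as $r\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Convexity follows from that of $(x,y)\mapsto x^2/y$. Since
$\partial p_r(y)=-r^{-1}\E[Gp(y-rGv)]$, the Cauchy--Schwarz inequality gives $\JJ\le1$.
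Put $t=r^2$ and $F(t)=\JJ(p,r)/r^2$. We have $\frac d{dt}p_r=\frac12\partial^2p_r$, and
integration by parts gives the classical identities (see \cite{mckean})
$$
\frac d{dt}D(p_r)=-\frac12F(t)\,,\qquad F'(t)=-\int p_r(\partial^2\log p_r)^2\,.
$$
The first one completes the proof of (i). With $q=\sqrt{p_r}$, the second one reads
$$
-F'=4\int\Big(\partial^2q-\frac{(\partial q)^2}q\Big)^2
=4\int(\partial^2q)^2+\frac43\int\frac{(\partial q)^4}{q^2}\,.
$$
Hence the left hand side in (ii) is at most $F(r^2)/8$. As $F$ is non-increasing, the integral
on the right hand side is at least $3r^2F(r^2)/8$. This proves (ii).

The Fourier coefficients of $p_r$ are $\hat p(k)\exp(-2\pi^2r^2(k\cdot v)^2)$. Since $\alpha$
is transcendental, $k\cdot v\neq0$ for $k\in\Z^N\setminus\{0\}$. Thus $p_r\to1$ uniformly,
which gives (iii).
\end{proof}

Part (iii) is the only place where transcendence is used.

\subsection{Distance from normality}
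Choose $1$-Lipschitz functions $f_k:\T^k\to[0,1]$, $k\ge1$, which, as functions of the first
$k$ coordinates, span a dense subspace of $C^0(\T^{\mathbb N})$. For $y\in\T^N$, with indices
read modulo $N$, set
$$
d(y)=\sum_{k\ge1}\frac{2^{-k}}k
\Big|\frac1N\sum_{j=1}^Nf_k(y_j,\dots,y_{j+k-1})-\int f_k\,d\nu^{\otimes k}\Big|\,.
$$
Then $0\le d\le1$, and $d$ is $N^{-1}$-Lipschitz on $\T^N$. A sequence is $\nu$-normal if and
only if $d(x_1,\dots,x_N)\to0$. If $y\in\T^N$ is the concatenation of blocks
$y^i\in\T^{N_i}$, then
\begin{equation}
\label{eq.concat}
Nd(y)\le\sum_i\big(N_id(y^i)+1\big)\,,
\end{equation}
because at most $k-1$ windows of length $k$ start in a given block and leave it.

\subsection{Digits}
Given a large integer $L$, set
$$
\beta=\alpha^L\ge11\,,\qquad\EE=10\Z\cap[0,\beta-1]\,,\qquad
w=\beta^{-1}(1,\alpha,\dots,\alpha^{L-1})\,.
$$
We identify $\T^{Ln}$ with $(\T^L)^n$, so that $v=(\beta w,\dots,\beta^nw)$. For a string
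$e\in\EE^n$, let
$$
s_i=\sum_{k\le i}e_k\beta^{i-k}\,,\quad s(e)=s_n\,,\quad
x(e)=\beta^{-n}s_n\,,\quad c(e)=(s_1w,\dots,s_nw)\,.
$$
The numbers $x(e)$ lie in $[0,1]$ and are $9\beta^{-n}$-separated. Since
$0\le\beta^ix(e)-s_i\le1$, we have
\begin{equation}
\label{eq.causal}
|c(e)-x(e)v|_1\le\frac n{\alpha-1}\,.
\end{equation}
For the concatenation of two strings,
\begin{equation}
\label{eq.cocycle}
c(e,e')=\big(c(e),\,s(e)v+c(e')\big)\,.
\end{equation}

\section{From random digits to uniform distribution}
\label{s.main}

Suppose that a random point $W\in\T^N$ carries little information about a random string $e$,
and that the same is true for $W-s(e)v$. We show that $W$ is then close to uniform, after
smoothing along $v$, provided that the digits of $e$ cannot be predicted.

Let $e\in\EE^n$, $X\in\T^N$, and $S$ be random variables. Let $W=X+Z$, where $Z$ has a regular
density and is independent of $(X,S,e)$. Put $\FF_i=\sigma(S,e_1,\dots,e_i)$ and
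$$
\pi_i=1-\sum_{j\in\EE}\PP(e_{i+1}=j\mid\FF_i)^2\,,\qquad
\Gamma=I(W;e\mid S)+I(W-s(e)v;e\mid S)\,.
$$

\begin{proposition}
\label{p.main}
Let $\kappa>0$ and assume that one of the following holds:
\begin{itemize}
\item[(a)] $\pi_i\ge\kappa$ almost surely, for $0\le i<n$;
\item[(b)] $W$ is independent of $(S,e)$, and $\E\pi_i\ge\kappa$ for $0\le i<n$.
\end{itemize}
For every $\tau>0$ there is a constant $C$, depending only on $\beta$, $\kappa$, and $\tau$,
such that
$$
D(W+Gv)\le D(Z+\beta^nGv)+\tau D(Z)+C(\Gamma+1)\,.
$$
\end{proposition}

\begin{proof}
Fix an integer $m\ge1$ and set $A=\beta^m$. Write $s=s(e)$, $b_i=\beta^{n-i}$, and
$s^i=b_is_i$, so that $0\le s-s^i\le b_i$ and $s^n=s$. Let $p$ be the density of $W$. Let
$p^i$ and $\tilde p^i$ be the conditional densities, given $\FF_i$, of $W$ and of
$W-(s-s^i)v$. For functions on $\T^N$ let $T_tf(y)=f(y+tv)$.

We first consider a single scale. Fix $0\le i<n$ and $r>0$, and put $k=\min(i+m,n)$ and
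$t=s^k-s^i\in[0,b_i]$. Set
$$
\Gamma_i=I(W;\FF_k\mid\FF_i)+I(W-sv;\FF_k\mid\FF_i)\,.
$$
By the chain rule, $\sum_i\Gamma_i\le m\Gamma$. Let $h(f,f')=\|\sqrt{f_r}-\sqrt{f'_r}\|_2$,
which is at most the Hellinger distance between $f$ and $f'$. Given $\FF_k$, the variable
$W-(s-s^i)v$ has the density $T_t\tilde p^k$. Since $s^i$ is $\FF_i$-measurable, we get
$$
\E h(p^k,p^i)^2+\E h(T_t\tilde p^k,\tilde p^i)^2\le\Gamma_i\,.
$$
The densities $p^k$ and $\tilde p^k$ are the conditional means of $p^n$ and $T_{s-s^k}p^n$,
and $0\le s-s^k\le b_i/A$. By joint convexity,
$$
\E h(p^k,\tilde p^k)^2\le\E h(p^n,T_{s-s^k}p^n)^2\le\frac{b_i^2}{4A^2r^2}\,\E\JJ(p^n,r)\,.
$$
Since $h$ is translation invariant, the triangle inequality yields
\begin{equation}
\label{eq.hell}
\E h(T_tp^i,\tilde p^i)^2\le3\Gamma_i+\frac{3b_i^2}{4A^2r^2}\,\E\JJ(p^n,r)\,.
\end{equation}

Let $q=\sqrt{p^i_r}$ and $\tilde q=\sqrt{\tilde p^i_r}$. Both are $\FF_i$-measurable, and
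Taylor's formula gives $\|T_tq-q-t\partial q\|_2\le\frac12b_i^2\|\partial^2q\|_2$. Therefore
\begin{align*}
\Var(t\mid\FF_i)\,\|\partial q\|_2^2
&\le\E\big(\|q+t\partial q-\tilde q\|_2^2\mid\FF_i\big)\\
&\le2\,\E\big(h(T_tp^i,\tilde p^i)^2\mid\FF_i\big)+\tfrac12b_i^4\|\partial^2q\|_2^2\,.
\end{align*}
We have $\beta t/b_i\in[e_{i+1},e_{i+1}+1]$, and distinct digits differ by at least $10$.
Comparing two conditionally independent copies of $t$ shows that
$\Var(t\mid\FF_i)\ge\pi_ib_i^2/\beta^2$. We multiply the last display by $4r^2/b_i^2$ and use
\eqref{eq.hell} to obtain
$$
\beta^{-2}\E\big(\pi_i\JJ(p^i,r)\big)
\le\frac{24r^2}{b_i^2}\Gamma_i+\frac6{A^2}\E\JJ(p^n,r)
+2b_i^2r^2\,\E\big\|\partial^2\sqrt{p_r^i}\big\|_2^2\,.
$$
The left hand side is at least $\kappa\beta^{-2}\JJ(p,r)$. In case (a) this follows from
convexity, and in case (b) from $p^i=p$.

Now integrate with respect to $dr/r$ over $[Ab_i,A\beta b_i]$ and sum over $i$. These intervals
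tile $[\beta^{m+1},\beta^{m+n+1}]$. The first term on the right contributes at most
$12mA^2\beta^2\Gamma$. By Lemma~\ref{l.fisher}(i),
$$
\int_0^\infty\E\JJ(p^n,r)\frac{dr}r\le D(W\mid S,e)\le D(Z)\,,
$$
so the second term contributes at most $6A^{-2}D(Z)$. By Lemma~\ref{l.fisher}(ii) and
convexity, the third term contributes at most
$$
\frac2{3A^2}\sum_i\int_{Ab_i/2}^{Ab_i}\E\JJ(p^n,r)\frac{dr}r\le A^{-2}D(Z)\,.
$$
We have shown that
$$
D(p_{\beta^{m+1}})-D(p_{\beta^{m+n+1}})
\le\frac{\beta^2}\kappa\Big(12mA^2\beta^2\Gamma+\frac7{A^2}D(Z)\Big)\,.
$$
Finally, $D(p_{\beta^{m+n+1}})\le D(Z+\beta^nGv)$, and $\JJ\le1$ gives
$D(p_1)\le D(p_{\beta^{m+1}})+(m+1)\log\beta$. It remains to choose $m$ so that
$7\beta^2\le\tau\kappa A^2$.
\end{proof}

\subsection{The independent case}
For a regular density $\rho$ on $\T$, write $\rho_N=\rho^{\otimes N}$ and
$$
Q_N(y)=\int_{-1}^1\rho_N(y+uv)\,du\,,\qquad y\in\T^N\,.
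$$
For $0\le u\le1$ we have $Q_N(\theta+uv)\ge\int_0^1\rho_N(\theta+u'v)\,du'$. Hence
\begin{equation}
\label{eq.line}
\int_0^1\frac{\rho_N}{Q_N}(\theta+uv)\,du\le1\,,\qquad\forall\theta\in\T^N\,.
\end{equation}
Integrating over $\theta$ gives $\int\rho_N/Q_N\le1$, and thus $\int\rho_N\log^-Q_N\le1$.

\begin{proposition}
\label{p.iid}
If $\rho$ is regular and $D(\rho)<\chi$, then
$$
\liminf_{N\to\infty}\frac1N\int\rho_N\log^+Q_N=0\,.
$$
\end{proposition}

\begin{proof}
Take $L$ so large that $\delta:=\log\#\EE-LD(\rho)>0$. Let $Z_i\in\T^L$ have the density
$\rho_L$, let $e_i$ be uniform on $\EE$, and let all these variables be independent. For an
interval $B$ of integers put $\Theta_B=Z_B-c(e_B)$. The sequence
$g_n=H(e_1\mid\Theta_{(0,n]})$ is non-increasing. By \eqref{eq.cocycle}, once
$e_1,\dots,e_i$ are known, $\Theta_{(0,n]}$ carries the same information as
$(Z_{(0,i]},\Theta_{(i,n]})$. Hence
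\begin{equation}
\label{eq.gn}
H(e_{i+1}\mid\Theta_{(0,n]},e_1,\dots,e_i)=g_{n-i}\,.
\end{equation}
Since $I(e_{(0,n]};\Theta_{(0,n]})\le nLD(\rho)$, we get $g_1+\dots+g_n\ge\delta n$ for all
$n$. By monotonicity, $g_n\ge g_\infty\ge\delta$.

We apply Proposition~\ref{p.main} with $e=e_{(0,n]}$, $S=\Theta_{(0,n]}$, and
$W=\Theta_{(n,n+\ell]}$. The entropy of a probability vector $(p_j)$ on $\EE$ is at most
$\#\EE\,(1-\sum p_j^2)^{1/2}$. Thus \eqref{eq.gn} shows that (b) holds with
$\kappa=(\delta/\#\EE)^2$. As $\Theta_{(0,n+\ell]}=(S,W-s(e)v)$, it also gives
$$
\Gamma=\sum_{k=1}^n(g_k-g_{k+\ell})\le\sum_{k=1}^\ell(g_k-g_\infty)=o(\ell)\,,
$$
uniformly in $n$. The law of $W$ does not depend on $n$. Let $n\to\infty$, using
Lemma~\ref{l.fisher}(iii), then $\ell\to\infty$, and then $\tau\to0$. With $Z=Z_{(0,\ell]}$ and
$e'=e_{(0,\ell]}$, we obtain
\begin{equation}
\label{eq.small}
D\big(Z-c(e')+Gv\big)=o(\ell)\,.
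\end{equation}

Put $N=L\ell$ and $U=G-x(e')$, and let $\bar p$ be the density of $Z+Uv$. The function
$\log\bar p$ is $\Lambda$-Lipschitz, where $\Lambda=\max|(\log\rho)'|$. As in \cite{pw}, we
deduce from \eqref{eq.causal} and the positivity of relative entropy that
$$
D(\bar p)\le\E\log\bar p\big(Z-c(e')+Gv\big)+\frac{\Lambda\ell}{\alpha-1}
\le D\big(Z-c(e')+Gv\big)+\frac{\Lambda\ell}{\alpha-1}\,.
$$
The density of $U$ at $u$ is at least $(2\pi)^{-1/2}\exp(-(|u|+1)^2/2)$. Consequently,
$$
\bar p(Z+Uv)\ge(2\pi)^{-1/2}e^{-(|U|+2)^2/2}\,Q_N(Z)\,,
$$
and $\int\rho_N\log Q_N\le D(\bar p)+O(1)$. Together with \eqref{eq.small} and the bound for
$\log^-Q_N$, this shows that the lower limit in the assertion is at most
$\Lambda/((\alpha-1)L)$. Since $L$ can be arbitrarily large, the proof is complete.
\end{proof}

\section{Steering an arbitrary block}
\label{s.steer}

This section is devoted to the following statement, which provides the inductive step for the
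lower bound. What matters is that it holds for every $\theta$.

\begin{proposition}
\label{p.steer}
Assume that $D(\nu)\le\chi$ and let $\vep>0$. There are arbitrarily large $N$ such that, for
every $\theta\in\T^N$, we find a $9\alpha^{-N}$-separated set $\mathcal U\subset[-1,2]$ with
$$
\#\mathcal U\ge\max\big(2,e^{(\chi-D(\nu)-\vep)N}\big)\qquad\text{and}\qquad
d(\theta+uv)\le\vep\,,\quad\forall u\in\mathcal U\,.
$$
\end{proposition}

\subsection{Random blocks}
For $M\le\#\EE$ and $\theta\in\T^L$, let $\Phi(\theta)$ be the mean of the $M$ smallest among
the numbers $d(\theta+jw)$, $j\in\EE$.

\begin{lemma}
\label{l.random}
Assume that $D(\nu)\le\chi$ and let $\vep>0$. There are arbitrarily large $L$ such that
$\int\Phi\le\vep$ for some integer $M$ with
$\max(2,e^{(\chi-D(\nu)-\vep)L})\le M\le\#\EE$.
\end{lemma}

\begin{proof}
Choose a regular density $\phi$ on $\T$ with $\int|z|_1\phi(z)\,dz<\vep/3$, and let
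$\rho=\nu*\phi$. By convexity, $D(\rho)\le(1-\min\phi)D(\nu)<\chi$. Fix $\eta>0$ with
$2\eta<\min(\vep,\chi-D(\rho))$, and set $M=\lceil e^{(\chi-D(\rho)-2\eta)L}\rceil$.

By Proposition~\ref{p.iid} and the law of large numbers, along a sequence of integers $L$ there
are $\tau_L\to0$ such that the set
$$
Y=\big\{y\in\T^L\mid d(y)\le\vep/3,\ \rho_L(y)\le e^{(D(\rho)+\eta)L},\
Q_L(y)\le e^{\tau_LL}\big\}
$$
satisfies $\int_Y\rho_L\ge1/2$. The function
$f(\theta)=\int_0^1(\rho_L1_Y)(\theta+uv)\,du$ has integral at least $1/2$. It is bounded by
$e^{\tau_LL}$, because $f(\theta)\le Q_L(\theta+uv)$ for all $u\in[0,1]$. Hence $f\ge1/4$ on a
set of measure at least $e^{-\tau_LL}/4$.

For $\theta$ in this set, the numbers $u\in[0,1]$ with $d(\theta+uv)\le\vep/3$ have measure at
least $e^{-(D(\rho)+\eta)L}/4$. For each of them there is $j\in\EE$ with $|\beta u-j|\le11$,
and then $|uv-jw|_1\le11/(\alpha-1)$. For large $L$ we obtain in this way at least
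$\beta e^{-(D(\rho)+\eta)L}/88\ge M$ digits $j$ with $d(\theta+jw)\le\vep/2$. Thus
$\Phi\le\vep/2$ on a set of measure $e^{-o(L)}$. Since $\Phi$ is $L^{-1}$-Lipschitz, this
contradicts \eqref{eq.mcd} for large $L$ unless $\int\Phi\le\vep$.
\end{proof}

\subsection{Policies}
Fix $0<\vep<1/2$, and take $L$ and $M$ as in Lemma~\ref{l.random}. A {\em policy} of length $n$
assigns an $M$-element subset of $\EE$ to each string of length less than $n$. It generates a
random string $e\in\EE^n$: each digit is drawn uniformly from the set assigned to the preceding
digits. For $\theta\in(\T^L)^n$, the {\em cost} of $e$ is $\sum_{i=1}^nd(\theta_i+s_iw)$. Let
$V(\theta)$ be the minimum of the expected cost over the finitely many policies of length $n$.
The expected cost of each policy is $L^{-1}$-Lipschitz in $\theta$, and so is $V$.

Consider the policy which at each step offers the $M$ digits that are cheapest for this step.
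If $\theta$ is uniform, then $\theta_i$ is independent of $s_{i-1}$, so that step $i$ has the
mean cost $\int\Phi$. Therefore $\int V\le\vep n$. For any random $\Theta\in(\T^L)^n$, the
entropy inequality and \eqref{eq.mcd} now give
$$
\vep\,\E V(\Theta)\le D(\Theta)+\log\int e^{\vep V}\le D(\Theta)+2\vep^2n\,.
$$
Fix a regular density $\phi$ on $\T$ with $\int|z|_1\phi(z)\,dz\le\vep$, and set
$h_0=LD(\phi)$. Let $Z_i\in\T^L$ be independent with the density $\phi^{\otimes L}$. For any
$\vartheta\in(\T^L)^n$ independent of $Z=(Z_1,\dots,Z_n)$, it follows that
\begin{equation}
\label{eq.value}
\E V(\vartheta)\le3\vep n+\vep^{-1}D(\vartheta+Z)\,.
\end{equation}

\subsection{Proof of Proposition~\ref{p.steer}}
We shall choose a small $\tau>0$, and after it large integers $K$ and $\ell_1$. Let $C$ be the
constant of Proposition~\ref{p.main} for this $\tau$ and $\kappa=1/2$. Given $\ell_k$, use
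Lemma~\ref{l.fisher}(iii) to find $n_k\ge1$ with
\begin{equation}
\label{eq.nk}
D(Z_{(0,\ell_k]}+\beta^{n_k}Gv)\le1\,,
\end{equation}
and let $\ell_{k+1}$ be a multiple of $\ell_k$ with $n_k+\ell_k\le\tau\ell_{k+1}$. Set
$n=\ell_{K+1}$ and $N=Ln$, and fix $\theta\in\T^N$.

\smallskip
{\em The random scheme.}
The {\em blocks of level $k$} are the consecutive intervals of $\ell_k$ integers which partition
$(0,n]$. Mark each block of level at most $K$ independently with probability
$\lambda=K^{-1}\log(1/\vep)$. Such a block is {\em free} if no block strictly containing it is
marked, and {\em active} if it is free and marked. Active blocks are disjoint. The expected
number of integers outside them is $(1-\lambda)^Kn\le\vep n$.

Let $g_i$ be independent standard Gaussian variables and put
$\gamma=\sum_{i\ge1}g_i\beta^{-i}$. We generate $e\in\EE^n$ from left to right. For an interval
$B=(m,m']$, set
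$$
\vartheta_B=\theta_B+(\beta^m\gamma+s_m)v\in(\T^L)^{|B|}\,,
$$
where $s_0=0$. Let $\hat\vartheta_B$ be defined in the same way with the $g_i$, $i>m'$, replaced
by zero. On an active block $B$ we follow a policy which is optimal for $\hat\vartheta_B$, ties
being broken by a fixed rule. Outside the active blocks we draw each digit from a fixed
$M$-element set.

Given the marks and the $g_i$, this procedure is a policy of length $n$. We evaluate it at
$\theta+\gamma v$. By \eqref{eq.cocycle}, its expected cost on an active block, given the
earlier digits, is at most $V(\vartheta_B)+2|\vartheta_B-\hat\vartheta_B|_1$. The last distance
is independent of the marks and has mean at most $1/(\alpha-1)$. Moreover, the mark of $B$
influences neither $\vartheta_B$ nor the event that $B$ is free. Summing over the blocks of
level at most $K$, we find
\begin{equation}
\label{eq.cost}
\E V(\theta+\gamma v)\le\vep n+\frac{2n}{(\alpha-1)\ell_1}
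+\lambda\sum_B\E\big(1_{\{B\text{ free}\}}V(\vartheta_B)\big)\,.
\end{equation}

\smallskip
{\em Entropy of the free blocks.}
In this step we condition on all the marks. For an interval $B$, set
$\Theta_B=\vartheta_B+Z_B$, where the noise $Z$ is independent of the scheme, and
$$
\Psi(B)=\big[H(e_B)-D(\Theta_B\mid e_B)\big]+H(e_B\mid\Theta_B)\,,\qquad\Psi(\emptyset)=0\,.
$$
Then $-h_0|B|\le\Psi(B)\le2|B|\log\beta$. If the interval $P$ immediately precedes $B$, then
\begin{equation}
\label{eq.split}
\Theta_{P\cup B}=\big(\Theta_P,\,\Theta_B-s(e_P)v\big)\,.
\end{equation}
We claim that
\begin{multline}
\label{eq.defect}
\Psi(P)+\Psi(B)-\Psi(P\cup B)\\
\ge I(\Theta_B;e_P\mid\Theta_P)+I(\Theta_B-s(e_P)v;e_P\mid\Theta_P)\,.
\end{multline}
Given the digits, \eqref{eq.split} is a translate of $(\Theta_P,\Theta_B)$. So the square
brackets contribute $I((\Theta_P,e_P);(\Theta_B,e_B))$ to the left hand side, and this dominates
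the first term on the right. Since $\Theta_{P\cup B}$ and $e_P$ determine $\Theta_B$, we also
have
$$
H(e_{P\cup B}\mid\Theta_{P\cup B})\le H(e_P\mid\Theta_{P\cup B})+H(e_B\mid\Theta_B)\,.
$$
Hence the remaining terms contribute at least $H(e_P\mid\Theta_P)-H(e_P\mid\Theta_{P\cup B})$,
which is the second term on the right. This proves \eqref{eq.defect}.

For a block $B$ of level $k\le K$, take for $P$ the part preceding $B$ of the block of level
$k+1$ which contains $B$. Let $\delta_B\ge0$ be the left hand side of \eqref{eq.defect}. The sum
of these numbers telescopes, first within each block of level $k+1$ and then over $k$:
\begin{equation}
\label{eq.telescope}
\sum_B\delta_B=\sum_{B\text{ of level }1}\Psi(B)-\Psi((0,n])\le(2\log\beta+h_0)n\,.
\end{equation}

Suppose that $|P|\ge n_k$. We apply Proposition~\ref{p.main} to the string $e_P$, with
$S=\Theta_P$ and $W=\Theta_B$. Given all $g_i$, the noise, and all earlier digits, each digit is
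uniform on $M\ge2$ values. As $\Theta_P$ involves only digits preceding $P$, assumption (a)
holds with $\kappa=1/2$. By \eqref{eq.nk} and \eqref{eq.defect},
$$
D(\Theta_B+Gv)\le1+\tau h_0|B|+C(\delta_B+1)\,.
$$
If $B=(m,m']$ is free, then no active block contains both $m$ and $m+1$. In this case $s_m$ and
$g_1,\dots,g_m$ are jointly independent of the $g_i$, $i>m$. Thus $\Theta_B$ contains an
independent Gaussian summand in the direction $v$, of variance $1/(\beta^2-1)$. Adding $Gv$
multiplies its standard deviation by $\beta$, and Lemma~\ref{l.fisher}(i) gives
$D(\Theta_B)\le D(\Theta_B+Gv)+\log\beta$.

The blocks of level $k$ with $|P|<n_k$ have total length at most $\tau n$. For them we use
$D(\Theta_B)\le h_0|B|$. Together with \eqref{eq.telescope}, this yields
$$
\lambda\sum_{B\text{ free}}D(\Theta_B)
\le n\log\frac1\vep\,
\Big(2\tau h_0+\frac{C+1+\log\beta}{\ell_1}+\frac{C(2\log\beta+h_0)}K\Big)\,.
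$$
We choose $\tau$, and then $K$ and $\ell_1$, so that the right hand side is at most $\vep^2n$
and $2/((\alpha-1)\ell_1)\le\vep$. None of these choices depends on $\theta$.

\smallskip
{\em Conclusion.}
Apply \eqref{eq.value}, conditionally on the marks, to each term of the sum in \eqref{eq.cost}.
The quantity $\lambda\sum_B|B|\,\PP(B\text{ free})$ is the expected total length of the active
blocks, so it is at most $n$. We obtain $\E V(\theta+\gamma v)\le6\vep n$. Since
$\PP(|\gamma|\le1)\ge1/2$, there is $\gamma_0\in[-1,1]$ with
$V(\theta+\gamma_0v)\le12\vep n$.

An optimal policy for $\theta+\gamma_0v$ generates $M^n$ equally likely strings, and at least
half of them have cost at most $24\vep n$. Let $\mathcal U$ consist of the numbers
$\gamma_0+x(e)$ for these strings. This set lies in $[-1,2]$, is $9\alpha^{-N}$-separated, and
has at least $M^n/2$ elements. By \eqref{eq.concat} and \eqref{eq.causal},
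$$
d(\theta+uv)\le24\vep+\frac1L+\frac1{(\alpha-1)L}\,,\qquad\forall u\in\mathcal U\,.
$$
Since $\vep$ was arbitrary and $L$ can be arbitrarily large, Proposition~\ref{p.steer} follows.
\qed

\section{Proof of Theorem~\ref{t.main} via nested intervals}
\label{s.proof}

We return to the setting of Section~\ref{s.statement}. A {\em node} is a pair
$(a,t)\in\Omega\times\mathbb N$, and its {\em radius} is $r=1/x_t'(a)$. We write $[a\pm r]$ for
$[a-r,a+r]$.

\subsection{The upper bound}
Fix $a_0$ such that $\alpha_0=\alpha(a_0)$ is transcendental, and let $\chi=\log\alpha_0$. By
condition (III) and the countable stability of Hausdorff dimension, it is enough to find
neighbourhoods of $a_0$ in which the dimension of $\NN$ exceeds $\max(0,1-D(\nu)/\chi)$ by as
little as we wish.

Let $\phi$ be a heat kernel on $\T$ and $\rho=\nu*\phi$. The number $D(\rho)$ depends
continuously on the time of the kernel, and tends to $D(\nu)$ and to $0$ as this time tends to
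$0$ and to $\infty$, respectively. So we can arrange that $D(\rho)<\chi$ and that $D(\rho)$ is
arbitrarily close to $\min(D(\nu),\chi)$. For $y\in\T^N$, set
$$
F(y)=\int\log\frac{\rho_N}{Q_N}(y+z)\,\phi^{\otimes N}(z)\,dz\,.
$$
Given $\vep>0$, Proposition~\ref{p.iid} provides arbitrarily large $N$ with
\begin{equation}
\label{eq.mean}
\int F\,d\nu^{\otimes N}=ND(\rho)-\int\rho_N\log Q_N>(D(\rho)-\vep)N\,.
\end{equation}
In what follows, $C$ denotes constants independent of $N$. The function $F$ is $C$-Lipschitz.
By \eqref{eq.line} and Jensen's inequality, $\int_0^1e^{F(\theta+uv)}du\le1$ for all $\theta$.
Hence, for $\mathcal V=\alpha_0^{-N}\Z\cap[-2,2]$,
\begin{equation}
\label{eq.sum}
\sum_{u\in\mathcal V}e^{F(\theta+uv)}\le C\alpha_0^N\,,\qquad\forall\theta\in\T^N\,.
\end{equation}

To a node $(a,t)$ of radius $r$ we attach the children $(a+ur,t+N)$, $u\in\mathcal V$, with the
{\em scores} $F(X_{t,N}(a)+uv)$. By Lemma~\ref{l.freeze}, the following holds if $a$ is close to
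$a_0$ and $t$ is large. Each child $(a',t+N)$ has radius $r'\le2\alpha_0^{-N}r$, the intervals
$[a'\pm r']$ cover $[a\pm r]$, and on $[a'\pm r']$ the function $F\circ X_{t,N}$ differs from the
score by at most $C$. For large $N$ all descendants stay within distance $4r$ of $a$, so that
these statements apply to them as well.

Take $t_0$ large. For each $t\in[t_0,t_0+N)$, cover a small neighbourhood of $a_0$ by finitely
many intervals $[a\pm r]$ of nodes $(a,t)$, which serve as roots. Let $b\in\NN$ lie in this
neighbourhood. By \eqref{eq.mean}, for at least one such $t$ we have
$$
\sum_{i=0}^{n-1}F\big(X_{t+iN,N}(b)\big)\ge n(D(\rho)-\vep)N
$$
for infinitely many $n$. For these $n$, the point $b$ lies in the interval of a descendant of
generation $n$ whose scores, summed along its branch, are at least $n(D(\rho)-\vep)N-Cn$. By
\eqref{eq.sum}, each root has at most $C^ne^{n(\chi-D(\rho)+\vep)N}$ such descendants, and their
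radii are $O(2^ne^{-n\chi N})$. The points covered for infinitely many $n$ therefore form a set
of dimension at most
$$
\frac{(\chi-D(\rho)+\vep)N+\log C}{\chi N-\log2}\,.
$$
Taking $\vep$ small and $N$ large gives the upper bound.

\subsection{The lower bound}
After passing to a subinterval, we may assume that $D(\nu)\le\log\alpha$ on $\Omega$. Let
$\sigma=0$, or let $0<\sigma<1-D(\nu)/\log\alpha$ on $\Omega$. It is enough to construct a
non-atomic probability measure carried by $\NN$ whose lower local dimension is at least $\sigma$
almost everywhere.

A {\em $k$-splitting} of a node $(a,t)$ of radius $r$ consists of an integer $N$ with
$k\le N\le t/k$ and of at least two children $(a',t+N)$, with radii $r'$, such that
\begin{itemize}
\item[(i)] the intervals $[a'\pm4r']$ are disjoint and contained in $[a\pm3r]$;
\item[(ii)] the number of children is at least $(r/r')^\sigma$, for each child;
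\item[(iii)] $d(X_{t,N}(b))\le1/k$ for every $b$ in one of the intervals $[a'\pm3r']$.
\end{itemize}

We claim that if $\alpha(a_0)$ is transcendental and $k\ge1$, then every node $(a,t)$ with $a$
close enough to $a_0$ and $t$ large enough has a $k$-splitting. Apply Proposition~\ref{p.steer}
to $\alpha_0=\alpha(a_0)$ with a small $\vep$ and a large $N$. Let $\mathcal U$ be the set
provided for $\theta=X_{t,N}(a)$, and take $a'=a+ur$, $u\in\mathcal U$. By Lemma~\ref{l.freeze},
$r'/r=(1+o(1))\alpha_0^{-N}$, which gives (i) and (ii). A point of $[a'\pm3r']$ has the form
$b=a+u'r$ with $|u'-u|\le4\alpha_0^{-N}$. By the same lemma,
$$
d(X_{t,N}(b))\le\vep+\frac4{(\alpha_0-1)N}+o(1)\,.
$$
This gives (iii) and proves the claim.

By the claim for $k=1$, there is a root $(a,t)$ such that every node $(a',t')$ with
$a'\in[a\pm3r]$ and $t'\ge t$ has a $1$-splitting. Starting from this root, we split each node
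with the largest possible $k$, and share its mass equally among its children. This defines a
non-atomic probability measure $\mu$ on a Cantor set. By condition (III), $\alpha(b)$ is
transcendental for $\mu$-almost every $b$. Fix such a point $b$. Let $(a_i,t_i)$ be the nodes of
its branch, $r_i$ their radii, and $k_i$ the orders of their splittings. The claim, applied at
$b$, shows that $k_i\to\infty$. In particular, $t_{i+1}-t_i\to\infty$ and $t_{i+1}/t_i\to1$.

It now follows from (iii) and \eqref{eq.concat} that $d(x_1(b),\dots,x_N(b))\to0$, that is,
$b\in\NN$. By (i), the interval $[b\pm r_i]$ receives mass only from the node $(a_i,t_i)$. Hence
(ii) gives $\mu([b\pm r_i])=O(r_i^\sigma)$. Finally, $t_i^{-1}\log r_i\to-\log\alpha(b)$ by
condition (I), so that $\log r_{i+1}/\log r_i\to1$. Thus the lower local dimension of $\mu$ at
$b$ is at least $\sigma$. Consequently $\NN$ is uncountable and $\dim_H\NN\ge\sigma$, which
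completes the proof of Theorem~\ref{t.main}.
\qed

\end{document}
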